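\documentclass{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{geometry}
\usepackage[round,authoryear]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{assumption}{Assumption}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
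\newcommand{\OO}{\mathrm{O}}
\newcommand{\oo}{\mathrm{o}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\js}{\langle s\rangle}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{\textbf{The moments of random determinants}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\vspace{-3em}

\begin{abstract}
Let $\bX$ be an $n\times n$ matrix whose entries are independent copies of a real random variable $\xi$ with mean zero, variance one and fourth cumulant $\kappa$. For every real $s>0$ we prove
\[
\E|\det\bX|^s\sim A(s)\,e^{\kappa s(s-2)/8}\,n^{s(s-2)/4}\,(n!)^{s/2},
\]
where $A(s)$ is an explicit universal constant, assuming only $\E|\xi|^{\max(4,s)}<\infty$. We also treat entries with an arbitrary mean. To our knowledge, such formulas were available only for $s=2,4,6$. For random signs we obtain $\E|\det\bX|\sim\sqrt2\,e^{1/4}(n/e)^{n/2}$. Under $4+\delta$ moments we determine the law of $\log|\det\bX|$ up to an error $n^{-c}$. Its best normal approximation has error of order exactly $(\log n)^{-3/2}$, which answers a question of Nguyen and Vu. For sub-Gaussian entries we bound the moments of all orders uniformly in $n$, and find the logarithmic asymptotics of the upper tail at all scales between $\sqrt{\log n}$ and $n$.
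\end{abstract}

\section{Introduction}\label{sec_intro}
Let $\bX$ be an $n\times n$ matrix of independent and identically distributed (i.i.d.) real entries with mean zero and variance one. Finding the moments $\E|\det\bX|^s$ is one of the oldest problems on random matrices. \citet{ST} computed the second and fourth moments for random signs, in connection with Hadamard's maximal determinant problem. The second moment always equals $n!$, and \citet{NRR} found the fourth moment for symmetric entries; see also \citet{Dembo}. The sixth moment was obtained almost seventy years later by \citet{BLP23}. Entries with nonzero mean were treated by \citet{Beck} for $s=4$ and by \citet{BLP26} for $s=6$. These works count tuples of permutations. They need $s$ to be an even integer, and each value of $s$ requires its own enumeration.

For a Gaussian matrix, the absolute determinant is distributed as a product of independent variables $\chi_1,\ldots,\chi_n$ \citep{Goodman}. Its $s$-th moment is therefore
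\begin{equation}\label{eq_M}
M_n(s):=\prod_{k=1}^n g_k(s),\qquad g_k(s):=\E\chi_k^s=2^{s/2}\frac{\Gamma((k+s)/2)}{\Gamma(k/2)} .
\end{equation}
Stirling's formula gives
\[
M_n(s)\sim A(s)\,n^{s(s-2)/4}(n!)^{s/2},\qquad A(s):=\prod_{k\ge1}\frac{g_k(s)}{k^{s/2}}\Big(1+\frac1k\Big)^{-s(s-2)/4}.
\]
See \citet{DHR} for fine asymptotics in this and other solvable ensembles.

A second line of work concerns the typical size of the determinant. Put
\[
\ell_n:=\tfrac12\log(n-1)!,\qquad Y_n:=\log|\det\bX|-\ell_n .
\]
The logarithmic law states that $Y_n/\sqrt{(\log n)/2}$ is asymptotically standard normal. It goes back to \citet{Girko}. \citet{NV} proved it for sub-exponential entries, with the rate $(\log n)^{-1/3+\oo(1)}$, and asked whether another centering and scaling would give a polynomial rate. \citet{BPZ} proved the law under a finite fourth moment, and \citet{LSSX} studied what happens beyond that condition. For sample correlation matrices, \citet{LLXZ} established it for heavy-tailed entries, including the square case. A central limit theorem does not determine the moments, however, since the $s$-th moment is carried by an event of probability about $n^{-s^2/4}$. For $s=1$, the logarithmic law and the second moment only place $\E|\det\bX|/\sqrt{n!}$ between $n^{-1/2+\oo(1)}$ and $1$.

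There are related results for the characteristic polynomial $\det(n^{-1/2}\bX-z)$. \citet{Afanasiev} studied its even moments for complex entries. \citet{CL} obtained asymptotics of joint fractional moments in their work on Gaussian multiplicative chaos; see also \citet{CFG}. As far as we know, these results on fractional moments require much stronger integrability than we use, and do not cover a real matrix at $z=0$. This leaves the question of \textit{how $\E|\det\bX|^s$ behaves for a general exponent $s$, and how it depends on the law of the entries}.

We answer this question for every $s>0$, under the following assumption.
\begin{assumption}\label{assump}
The entries of $\bX$ are independent copies of a real random variable $\xi$ with $\E\xi=0$, $\E\xi^2=1$ and $\E|\xi|^q<\infty$ for some $q\ge4$. We write $\kappa:=\E\xi^4-3$.
\end{assumption}
Let $\mathbf 1\in\R^n$ be the vector of ones, so that the entries of $\bX+m\mathbf 1\mathbf 1^\top$ have mean $m$. Our main result is the following.
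\begin{theorem}\label{thm_moment}
Under Assumption \ref{assump}, for every fixed real $s\in(0,q]$ and uniformly in $m\in\R$,
\begin{equation}\label{eq_main}
\E\big|\det(\bX+m\mathbf 1\mathbf 1^\top)\big|^s=(1+\oo(1))\,e^{\kappa s(s-2)/8}\,(1+nm^2)^{s/2}\,M_n(s)
\end{equation}
as $n\to\infty$. If $q>4$, the term $\oo(1)$ is $\OO(n^{-c})$ for some $c>0$.
\end{theorem}
\begin{remark}
With $q=\max(4,s)$, the assumption is just what is needed for \eqref{eq_main} to make sense: the left side is infinite if $\E|\xi|^s=\infty$, and the right side involves $\E\xi^4$. No symmetry or density is required.
\end{remark}
\begin{remark}
We have $M_n(1)=2^{n/2}\Gamma(\frac{n+1}2)/\sqrt\pi\sim\sqrt2(n/e)^{n/2}$. Random signs have $\kappa=-2$, so
\[
\E|\det\bX|\sim\sqrt2\,e^{1/4}(n/e)^{n/2}.
\]
Standard exponential entries have $m=1$ and $\kappa=6$. Dividing each row by its sum gives the barycentric coordinates of $n$ uniform points in a simplex, independently of the sums \citep{Reed}. Hence $n$ uniform points in an $(n-1)$-dimensional simplex of volume one span a simplex of mean volume $(1+\oo(1))\sqrt{2n}\,e^{-3/4}(en)^{-n/2}$. This is the asymptotic answer, for the simplex, to the problem of \citet{Klee}.
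\end{remark}

The proof also applies to complex $s$, and so describes the distribution of $Y_n$. Let $\beta_k$ have the law $\mathrm{Beta}(\frac k2,\frac{n-k}2)$ for $k<n$, and let $\beta_n=1$. Let $\mathcal N$ be normal with mean $-v$ and variance $v$, where $v:=(\kappa+2)/4\ge0$. Take these variables independent and put
\[
Y_n^*:=\frac12\sum_{k=1}^n\log(n\beta_k)+\mathcal N-\ell_n .
\]
The product of the $\beta_k$ has the law of a Gaussian sample correlation determinant. The term $\mathcal N$ accounts for the lengths of the rows.
\begin{theorem}\label{thm_law}
Suppose that Assumption \ref{assump} holds with $q>4$. There are $C,c>0$ such that, for $n\ge2$ and all $y\in\R$,
\[
|\Pp(Y_n\ge y)-\Pp(Y_n^*\ge y)|\le Cn^{-c}.
\]
For $0\le y\le\frac q2\log n$, the right side can be replaced by $Cn^{-c}\exp(-y^2/\log n)$.
\end{theorem}
\begin{corollary}\label{cor_rate}
Suppose that Assumption \ref{assump} holds with $q>4$. Let $\gamma$ be Euler's constant and put
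\[
\mu:=\frac{1-\gamma-\log(4\pi)-\kappa}{4},\qquad d_n^2:=\frac{\log n+1+\gamma}{2}+\frac{\pi^2}{16}+\frac\kappa4,\qquad \tau:=\zeta(2)+\frac78\zeta(3).
\]
Then, uniformly in $x\in\R$,
\begin{equation}\label{eq_edgeworth}
\Pp\Big(\frac{Y_n-\mu}{d_n}\le x\Big)=\Phi(x)+\frac{\tau}{6d_n^3}(x^2-1)\Phi'(x)+\OO(\log^{-2}n).
\end{equation}
The Kolmogorov distance from the law of $Y_n$ to the set of all normal laws has exact order $(\log n)^{-3/2}$.
\end{corollary}
\begin{remark}
Thus the question of \citet{NV} has a negative answer for every admissible entry law. For Gaussian entries this can be read off from \eqref{eq_M}. Theorem \ref{thm_law} shows that a polynomial rate does hold once the normal law is replaced by that of $Y_n^*$. With the classical normalization, \eqref{eq_edgeworth} gives the Kolmogorov distance $|\mu|(\pi\log n)^{-1/2}+\OO(1/\log n)$.
\end{remark}
For sub-Gaussian entries, meaning that $\E e^{c\xi^2}<\infty$ for some $c>0$, the exponent may grow with $n$.
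\begin{theorem}\label{thm_tail}
Suppose that $\xi$ is sub-Gaussian with mean zero and variance one. There is $C>0$ such that, for all $n\ge1$ and $s\ge2$,
\begin{equation}\label{eq_uniform}
e^{-Cs^2}M_n(s)\le\E|\det\bX|^s\le e^{Cs^2}M_n(s).
\end{equation}
Moreover, if $y=y_n$ satisfies $\sqrt{\log n}\ll y\ll n$, then
\begin{equation}\label{eq_tail}
\log\Pp(Y_n\ge y)=-(1+\oo(1))\frac{y^2}{\log(n/y)} .
\end{equation}
\end{theorem}
By Theorem \ref{thm_moment}, the order $s^2$ in \eqref{eq_uniform} cannot be lowered when $\kappa\ne0$.

Our starting point is the scheme of \citet{LLXZ}, which builds on \citet{Girko}, \citet{NV} and \citet{BPZ}. In that scheme the determinant is a product of perpendiculars. The entry law enters through the diagonals of the projection matrices, which are bounded by deleting a column and regularizing the inverse. The last rows are replaced by Gaussian ones. We show that all of this can be done under the measure weighted by the $s$-th power of the volume (Lemmas \ref{lem_diag} and \ref{lem_weighted}). Section \ref{sec_outline} describes the argument and Section \ref{sec_proof} carries it out. Three auxiliary lemmas are proved in the appendices.

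\textbf{Notation}. Positive constants $C,c$ may change between occurrences. Unless stated otherwise, they depend only on $q$ and the law of $\xi$, and $n$ is large. For $s\in\mathbb C$ we write $\sigma=\operatorname{Re}s$, $\js=1+|s|$ and $b(s)=\kappa s(s-2)/8$. We set $0^s=0$ whenever $\sigma\ge0$, including $s=0$. The symbols $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_p$ denote the Euclidean, Frobenius and $L^p$ norms. We write $\E[Z;\cA]$ for the expectation of $Z$ over the event $\cA$, and $\Phi$ for the standard normal distribution function. Finally, $a\asymp b$ means $cb\le a\le Cb$.

\section{Outline of the proof}\label{sec_outline}
Each perpendicular contributes a factor close to $1+b(s)/n$ relative to the Gaussian case. To multiply these factors we must control the projections under a weight that concentrates on a rare event. When $s=q$, the weight may have no moment of order above one, so H\"older's inequality cannot remove it. The following observations deal with this.
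\begin{itemize}
\item[(i)] \textit{The weight favors small diagonal entries}. Once all columns but the $j$-th are fixed, the $j$-th diagonal entry of the projection is inversely proportional to the squared volume. Weighting by the volume can only make this entry smaller.
\item[(ii)] \textit{An upper bound is enough}. The diagonal entries have a known sum, so an upper bound with the right constant makes them flat. We then need only a lower bound for the mean trace of the resolvent. Jensen's inequality supplies it, without any convergence rate for the spectral distribution.
\item[(iii)] \textit{Concentration survives the weight}. The weight is a product over the rows, and the centered trace is a martingale over the same rows. We estimate the two together, one row at a time.
\end{itemize}

To include the mean, we add a column with index $0$. Let $\ba_i=(X_{i0},X_{i1},\ldots,X_{in})^\top\in\R^{n+1}$ for $1\le i\le n$, in one of two cases:
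\begin{itemize}
\item[] \textbf{Case R}: the $X_{i0}$ are further independent copies of $\xi$;
\item[] \textbf{Case D}: $X_{i0}=1$ for all $i$.
\end{itemize}
In both cases $\E\ba_i\ba_i^\top=\mathbf I$. Fix a deterministic unit vector $\bu\in\R^{n+1}$. Let $\cV_i$ be the $(i+1)$-dimensional volume of the parallelotope spanned by $\bu,\ba_1,\ldots,\ba_i$. If $\bu=(1,0,\ldots,0)^\top$, then $\cV_n=|\det\bX|$. In Case D with $\bu$ proportional to $(1,-m,\ldots,-m)^\top$, the Schur complement formula gives
\begin{equation}\label{eq_border}
\cV_n=(1+nm^2)^{-1/2}\,|\det(\bX+m\mathbf 1\mathbf 1^\top)| .
\end{equation}

Whenever a row index $i$ is present, we put $k=n-i$. Let $\cF_i$ be generated by $\ba_1,\ldots,\ba_i$. On $\{\cV_i>0\}$, let $\bP_i=(p_{i,jl})$ be the projection onto the orthogonal complement of $\bu,\ba_1,\ldots,\ba_i$. It has rank $k$. On $\{\cV_i=0\}$, let $\bP_i$ be any fixed orthogonal projection of rank $k$. The method of perpendiculars reads
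\begin{equation}\label{eq_perp}
\cV_0=1,\qquad \cV_{i+1}=\cV_i\,\|\bP_i\ba_{i+1}\| .
\end{equation}
The weight at step $i$ and the correction factor for one row are
\[
Z_i=Z_i(\sigma):=\frac{\cV_i^{\sigma}}{\prod_{j=k+1}^n g_j(\sigma)},\qquad
w_n(s):=\frac{n^{s/2}}{g_n(s)}\exp\Big(\frac{(\kappa+2)s(s-2)}{8n}\Big).
\]
Theorems \ref{thm_moment} and \ref{thm_law} both follow from the next estimate.
\begin{proposition}\label{prop_main}
Under Assumption \ref{assump}, for $0\le\sigma\le q$ and $|s|\le n^{1/10}$,
\[
\big|\E\cV_n^s-M_n(s)w_n(s)^n\big|\le C\js^5\varepsilon_nM_n(\sigma).
\]
Here $\varepsilon_n\to0$, and $\varepsilon_n=n^{-c}$ if $q>4$. In Case R, $C$ and $\varepsilon_n$ do not depend on $s$ or $\bu$. In Case D we require $\sigma>0$, and they may depend on $\sigma$ but not on $\bu$.
\end{proposition}
The argument has four steps.
\begin{itemize}
\item[(i)] Warm up: we compute $\E\|\bP\ba_1\|^s$ for a deterministic projection $\bP$.
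\item[(ii)] Opening: we show that $p_{i,jj}\le k/n+8n^{-1/10}$ outside an event of negligible weight.
\item[(iii)] Mid game: we replace the rows one by one, proving Proposition \ref{prop_main} and Theorem \ref{thm_moment}.
\item[(iv)] End game: Fourier inversion gives Theorem \ref{thm_law} and Corollary \ref{cor_rate}.
\end{itemize}
Section \ref{sec_growing} adapts the first three steps to growing $s$.

\section{Proof of the main results}\label{sec_proof}
\subsection{Preliminaries}
Let $\psi=\Gamma'/\Gamma$. For $x\ge1/2$ we have $\psi(x)=\log x-\frac1{2x}+\OO(x^{-2})$ and $\psi'(x)=\frac1x+\OO(x^{-2})$. Also $\psi''(z)=\OO(x^{-2})$ when $\operatorname{Re}z\ge x/2$. Taylor's formula therefore gives
\begin{equation}\label{eq_stirling}
\log g_k(s)=\frac s2\log k+\frac{s(s-2)}{4k}+\OO\Big(\frac{|s|\js^2}{k^2}\Big),\qquad |s|\le k/2 .
\end{equation}
In particular, for $|s|\le n^{1/10}$,
\begin{equation}\label{eq_w}
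n\log w_n(s)=b(s)+\OO\Big(\frac{|s|\js^2}{n}\Big),\qquad w_n(s)=1+\frac{b(s)}n+\OO\Big(\frac{\js^4}{n^2}\Big).
\end{equation}
We have $g_k(\sigma)\asymp k^{\sigma/2}$ for $0\le\sigma\le q$. Lyapunov's inequality and the integer moments of $\chi_k^2$ give
\begin{equation}\label{eq_gcrude}
k^{s/2}\le g_k(s)\le(k+s)^{s/2},\qquad s\ge2 .
\end{equation}
Using \eqref{eq_stirling} for $k\ge2(1+s)$ and these bounds for smaller $k$, we obtain
\begin{equation}\label{eq_Msize}
\log M_n(s)-s\ell_n=\frac{s^2}4\log\frac{n}{1+s}+\OO(1+s^2),\qquad -\tfrac12\le s\le n .
\end{equation}

Let $\Xi_1,\ldots,\Xi_n$ be independent, where $\Xi_k$ is the sum of $\frac12\log(n\beta_k)$ and an independent $N(-v/n,v/n)$ variable. Since $\E\beta_k^{s/2}=g_k(s)/g_n(s)$, we have, for $\sigma>-1$,
\begin{equation}\label{eq_Xi}
\E e^{s\Xi_k}=g_k(s)w_n(s),\qquad \E e^{s(Y_n^*+\ell_n)}=M_n(s)w_n(s)^n .
\end{equation}

For martingale differences $D_j$ and $p\ge2$, the inequalities of Burkholder and Minkowski give
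\begin{equation}\label{eq_burk}
\Big\|\sum_jD_j\Big\|_p^2\le C_p\sum_j\|D_j\|_p^2 .
\end{equation}
We also need the following lower tail bound, which is proved in Appendix \ref{app_pre}.
\begin{lemma}\label{lem_lower}
Let $\bv$ be a vector of independent copies of $\xi$, and let $\bA$ be a deterministic symmetric matrix with $0\preceq\bA\preceq\mathbf I$. For $0<\theta<1$,
\[
\Pp\big(\bv^\top\bA\bv\le(1-\theta)\tr\bA\big)\le\exp(-c\theta^3\tr\bA).
\]
\end{lemma}

\subsection{Warm up: The moments of one perpendicular}\label{sec_warm}
In this subsection $\bP=(p_{jl})$ is a deterministic orthogonal projection of $\R^{n+1}$ of rank $1\le k\le n$, and $\ba=(a_0,\ldots,a_n)^\top$ has the law of $\ba_1$. Put
\[
Q:=\frac{\|\bP\ba\|^2}{k},\qquad S=S(\bP):=\frac1{k^2}\sum_jp_{jj}^2 .
\]
Since $0\le p_{jj}\le1$ and $\sum_jp_{jj}=k$,
\begin{equation}\label{eq_S}
\frac1{n+1}\le S\le\frac{\max_jp_{jj}}k\le\frac1k .
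\end{equation}
\begin{lemma}\label{lem_expand}
There is a nonincreasing sequence $\omega_k\to0$, with $\omega_k=\OO(k^{-c})$ if $q>4$, such that for $0\le\sigma\le q$ and $|s|\le n^{1/10}$,
\begin{equation}\label{eq_expand}
\big|\E\|\bP\ba\|^s-g_k(s)w_n(s)\big|\le C\js^5g_k(\sigma)\big(k^{-3/2}+\omega_kS+|S-n^{-1}|\big).
\end{equation}
Moreover, $\rho:=\|\bP\ba\|^\sigma/g_k(\sigma)$ satisfies
\begin{equation}\label{eq_rho}
\E\rho\le1+C/k,\qquad \E|\rho-1|\le Ck^{-1/2}.
\end{equation}
\end{lemma}
\begin{proof}
Write $Q-1=U+V$, where
\[
U=\frac1k\sum_jp_{jj}(a_j^2-1),\qquad V=\frac2k\sum_{l\ge1}a_l\sum_{j<l}p_{jl}a_j .
\]
Both have mean zero. Apply \eqref{eq_burk} once to $U$ and twice to $V$, separating the term $j=0$ in Case D. Since $\sum_{j,l}p_{jl}^2=k$, we get
\begin{equation}\label{eq_UV}
\|U\|_{q/2}\le CS^{1/2},\qquad \|V\|_q\le Ck^{-1/2}.
\end{equation}
In Case R we have $\E U^2=(\kappa+2)S$, $\E V^2=2/k-2S$ and $\E UV=0$. In Case D the first quantity changes by $\OO(k^{-2})$ and the second is unchanged. The third becomes $2k^{-2}\E\xi^3\sum_{j\ge1}p_{jj}p_{0j}$, which is $\OO(k^{-3/2})$ by the Cauchy--Schwarz inequality. In both cases,
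\begin{equation}\label{eq_var}
\E(Q-1)^2=2/k+\kappa S+\OO(k^{-3/2}).
\end{equation}

Let $\Psi(x)=|x|^3$ for $|x|\le1$ and $\Psi(x)=|x|^{q/2}$ for $|x|>1$. For $x\ge-1$,
\begin{equation}\label{eq_taylor}
\Big|(1+x)^{s/2}-1-\frac s2x-\frac{s(s-2)}8x^2\Big|\le C\js^3\Psi(x).
\end{equation}
This is Taylor's formula when $|x|\le1/2$. Otherwise we bound each term separately, using $q\ge\max(4,\sigma)$. Next, $\Psi(U+V)\le C\Psi(U)+C\Psi(V)$, and
\[
\E\Psi(V)\le\E|V|^3+\E|V|^q\le Ck^{-3/2}.
\]
We claim that $\E\Psi(U)\le\omega_kS$. If $q>4$, put $r=\min(3,q/2)>2$. By \eqref{eq_S} and \eqref{eq_UV},
\[
\E\Psi(U)\le\E|U|^r+\E|U|^{q/2}\le CS^{r/2}\le Ck^{1-r/2}S .
\]
If $q=4$, then $\Psi(x)=\min(|x|^3,x^2)$. Split each $a_j^2$ according to whether $a_j^2\le k^{1/12}$, center both parts, and write $U=U'+U''$ accordingly. By \eqref{eq_burk},
\[
\E\Psi(U)\le C\E|U'|^3+C\E|U''|^2\le Ck^{1/4}S^{3/2}+CS\,\E[\xi^4;\xi^2>k^{1/12}] .
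\]
Since $k^{1/4}S^{1/2}\le k^{-1/4}$, the claim follows.

Combining these bounds with \eqref{eq_var} and \eqref{eq_taylor} yields
\begin{equation}\label{eq_Qs}
\E Q^{s/2}=1+\frac{s(s-2)}{4k}+b(s)S+\OO\big(\js^3(k^{-3/2}+\omega_kS)\big).
\end{equation}
After enlarging $\omega_k$, this also holds for a standard Gaussian vector. In that case $b(s)=0$ and the left side is $k^{-s/2}g_k(s)$. Subtracting, we find
\[
\E\|\bP\ba\|^s-g_k(s)=k^{s/2}\big[b(s)S+\OO\big(\js^3(k^{-3/2}+\omega_kS)\big)\big].
\]
The Gaussian case of \eqref{eq_Qs} also gives $g_k(s)=k^{s/2}(1+\OO(\js^3/k))$. Together with \eqref{eq_w} and $|g_k(s)|\le g_k(\sigma)$, this shows that
\[
g_k(s)(w_n(s)-1)=k^{s/2}\big[b(s)/n+\OO(\js^5/(kn))\big].
\]
This proves \eqref{eq_expand}. Finally, \eqref{eq_Qs} gives $\E Q^{\sigma/2}=1+\OO(1/k)$ and $k^{\sigma/2}/g_k(\sigma)=1+\OO(1/k)$, while \eqref{eq_taylor} gives $\E|Q^{\sigma/2}-1|\le Ck^{-1/2}$. These imply \eqref{eq_rho}.
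\end{proof}

For small $k$ we use Lindeberg's replacement method instead.
\begin{lemma}\label{lem_replace}
Let $\delta=\max_jp_{jj}$. For $0\le\sigma\le q$,
\[
\big|\E\|\bP\ba\|^s-g_k(s)\big|\le C\js^3k^{q/2}\delta^{1/8}.
\]
\end{lemma}
\begin{proof}
Put $\epsilon=\delta^{1/8}$. Fix a smooth function $h:[0,\infty)\to[0,1]$ that vanishes on $[0,1]$ and equals $1$ on $[2,\infty)$. Let $f_s(\by)=\|\by\|^sh(\|\by\|/\epsilon)$. Its third derivative along any unit vector is at most $C\js^3\epsilon^{-3}(1+\|\by\|^{q-3})$ in absolute value.

In $\E f_s(\bP\ba)$, replace $a_n,\ldots,a_1,a_0$, in this order, by independent standard Gaussian variables. In Case D, just before the last step, we may change $a_0=1$ to a random sign, because $f_s$ is even and the other coordinates are then symmetric. So the first two moments match at every step.

At step $j$, let $\by_j$ be the image under $\bP$ of the current vector with its $j$-th coordinate set to zero. The proof of \eqref{eq_UV} applies to the mixed vectors and gives $\E\|\by_j\|^q\le Ck^{q/2}$. The $j$-th column of $\bP$ has norm $p_{jj}^{1/2}$. By Taylor's formula at $\by_j$, the error of the step is at most
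\[
C\js^3\epsilon^{-3}p_{jj}^{3/2}\,\E\big[|a_j|^3(1+\|\by_j\|^{q-3}+|a_j|^{q-3})\big]
\]
plus the same expression with a Gaussian variable in place of $a_j$. Since $\sum_jp_{jj}^{3/2}\le k\epsilon^4$, the total error is at most $C\js^3k^{q/2}\epsilon$.

It remains to remove the cutoff. We have $|\|\by\|^s-f_s(\by)|\le2^q(1-f_0(\by))$. For a Gaussian vector, the mean of $1-f_0$ is at most $\Pp(\chi_k\le2\epsilon)\le C\epsilon$. The comparison above with $s=0$ then gives $\E(1-f_0(\bP\ba))\le Ck^{q/2}\epsilon$.
\end{proof}

\subsection{Opening: Diagonals of the projection matrices under the weight}\label{sec_open}
Let $\bB_i$ be the $i\times(n+1)$ matrix with rows $\ba_1^\top,\ldots,\ba_i^\top$. Let $J$ be the set of indices of its random columns, namely $\{0,\ldots,n\}$ in Case R and $\{1,\ldots,n\}$ in Case D. For $1/n\le\theta\le1/4$, put
\[
\eta:=n\theta^2,\qquad T_i:=\eta\tr(\bB_i\bB_i^\top+\eta)^{-1}=\eta\tr(\bB_i^\top\bB_i+\eta)^{-1}-(k+1),
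\]
and define the events
\[
\cA_i:=\Big\{\max_{j\in J}p_{i,jj}>\frac kn+8\theta\Big\},\qquad \cD_i:=\Big\{T_i<\E T_i-\frac{n\theta^4}2\Big\}.
\]
By the Sherman--Morrison formula, deleting a row of $\bB_i$ increases $\eta\tr(\bB_i^\top\bB_i+\eta)^{-1}$ by an amount in $[0,1]$. In particular, changing one row changes $T_i$ by at most $1$.
\begin{lemma}\label{lem_diag}
For every $\sigma\ge0$ with $\E|\xi|^\sigma<\infty$ and every $0\le i<n$,
\[
\E[Z_i;\cA_i]\le(n+1)\big(e^{-cn\theta^6}\,\E Z_i+\E[Z_i;\cD_i]\big).
\]
The constant $c$ does not depend on $\sigma$.
\end{lemma}
\begin{proof}
If $i<n\theta$, then $\cA_i$ is empty. Assume that $i\ge n\theta$, and write $\bB=\bB_i$.

\textit{The mean trace.} Let $\bB_{[l]}$ be $\bB$ without its $l$-th row. The Schur complement formula gives
\[
\eta\big[(\bB\bB^\top+\eta)^{-1}\big]_{ll}=\big(1+\ba_l^\top(\bB_{[l]}^\top\bB_{[l]}+\eta)^{-1}\ba_l\big)^{-1}.
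\]
Since $\E\ba_l\ba_l^\top=\mathbf I$, the quadratic form has mean at most $(k+2+\E T_i)/\eta$. Jensen's inequality now yields
\[
\E T_i\ge\frac{i\eta}{\eta+k+2+\E T_i}.
\]
(Convexity is used in a similar way for leverage scores by \citealp{Mourtada}.) Put $f:=i\eta/(k+4n\theta)$, so that $n\theta^3/2\le f\le n\theta$. If $\E T_i\le n\theta$, the last display gives $\E T_i\ge f$. If $\E T_i>n\theta$, the same conclusion is immediate. Hence $T_i\ge(1-\theta)f$ outside $\cD_i$.

\textit{One diagonal entry without the weight.} Fix $j\in J$. Let $\bv_j$ be the $j$-th column of $\bB$, let $\bB_{(j)}$ be $\bB$ without this column, and put $\bA_j=\eta(\bB_{(j)}\bB_{(j)}^\top+\eta)^{-1}$. Then $0\preceq\bA_j\preceq\mathbf I$ and $\tr\bA_j\ge T_i$. The event $\mathcal G_j=\{\tr\bA_j\ge(1-\theta)f\}$ depends only on $\bB_{(j)}$, and its complement lies in $\cD_i$.

On $\{\cV_i>0\}$ the range of $\bP_i$ lies in $\ker\bB$, so $\bP_i\preceq\eta(\bB^\top\bB+\eta)^{-1}$. Another Schur complement gives the bound used by \citet{BPZ} and \citet{LLXZ},
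\[
p_{i,jj}\le\big(1+\eta^{-1}\bv_j^\top\bA_j\bv_j\big)^{-1}.
\]
Condition on $\bB_{(j)}$ and suppose that $\mathcal G_j$ holds. By Lemma \ref{lem_lower}, we have $\bv_j^\top\bA_j\bv_j\ge(1-\theta)^2f$ except with probability $e^{-cn\theta^6}$. When this inequality holds and $\cV_i>0$,
\[
p_{i,jj}\le(1-\theta)^{-2}\,\frac{k+4n\theta}{n+4n\theta}\le\frac kn+8\theta=:x .
\]

\textit{Inserting the weight.} Let $\widehat\bB$ be $\bB$ with the row $\bu^\top$ added, and let $\widehat\bv_j$ be its $j$-th column. Put $G_j=\det(\widehat\bB\widehat\bB^\top-\widehat\bv_j\widehat\bv_j^\top)$, which is a function of $\bB_{(j)}$. We have $\cV_i^2=\det(\widehat\bB\widehat\bB^\top)\ge G_j$. On $\{\cV_i>0\}$,
\begin{equation}\label{eq_ratio}
p_{i,jj}=1-\widehat\bv_j^\top(\widehat\bB\widehat\bB^\top)^{-1}\widehat\bv_j=G_j/\cV_i^2 .
\end{equation}
If $G_j=0$, then $Z_i$ vanishes on $\{p_{i,jj}>x\}$. If $G_j>0$, then $\cV_i>0$ and this event equals $\{\cV_i^2<G_j/x\}$. Given $\bB_{(j)}$, its indicator is a nonincreasing function of $\cV_i$, while $Z_i$ is a nondecreasing one. By Chebyshev's association inequality, the two have nonpositive covariance. In either case, on $\mathcal G_j$,
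\[
\E\big[Z_i;p_{i,jj}>x\mid\bB_{(j)}\big]\le e^{-cn\theta^6}\,\E[Z_i\mid\bB_{(j)}].
\]
Take expectations, bound the contribution of $\mathcal G_j^c$ by $\E[Z_i;\cD_i]$, and sum over $j\in J$.
\end{proof}

\begin{lemma}\label{lem_weighted}
Let $\theta=n^{-1/10}$. For $0\le\sigma\le q$ and $0\le i<n$, we have $\E[Z_i;\cA_i]\le C\exp(-cn^{1/10})$.
\end{lemma}
\begin{proof}
By \eqref{eq_perp}, $Z_i=\prod_{l=1}^i\rho_l$, where $\rho_l=\|\bP_{l-1}\ba_l\|^\sigma/g_{n-l+1}(\sigma)$. Also $T_i-\E T_i=\sum_{l=1}^iD_l$, where $D_l=\E[T_i\mid\cF_l]-\E[T_i\mid\cF_{l-1}]$ satisfies $|D_l|\le1$. We use $e^{-x}\le1-x+x^2$ for $|x|\le1$, the identity $\E[D_l\mid\cF_{l-1}]=0$, and \eqref{eq_rho}. They give
\[
\E\big[\rho_le^{-D_l/\sqrt n}\mid\cF_{l-1}\big]\le\Big(1+\frac1n\Big)\E[\rho_l\mid\cF_{l-1}]+\frac{\E[|\rho_l-1|\mid\cF_{l-1}]}{\sqrt n}\le1+\frac C{n-l+1}.
\]
Iterating, we obtain $\E[Z_ie^{-(T_i-\E T_i)/\sqrt n}]\le n^C$. Hence $\E[Z_i;\cD_i]\le n^C\exp(-n^{1/10}/2)$. In the same way, \eqref{eq_rho} gives $\E Z_i\le n^C$. Since $n\theta^6=n^{2/5}$, Lemma \ref{lem_diag} completes the proof.
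\end{proof}

\subsection{Mid game: Replacing the rows}
\subsubsection{Proof of Proposition \ref{prop_main}}
Keep $\theta=n^{-1/10}$, and put
\[
z_i:=\frac{\E\cV_i^s}{\prod_{j=k+1}^ng_j(\sigma)},\qquad \varphi_k:=\frac{g_k(s)w_n(s)}{g_k(\sigma)},\qquad e_i:=z_{i+1}-\varphi_kz_i .
\]
By \eqref{eq_Xi} and \eqref{eq_w}, $|\varphi_k|\le w_n(\sigma)\le1+C/n$. Since $z_0=1$, it follows that
\begin{equation}\label{eq_telescope}
\frac{|\E\cV_n^s-M_n(s)w_n(s)^n|}{M_n(\sigma)}=\Big|z_n-\prod_{k=1}^n\varphi_k\Big|\le C\sum_{i=0}^{n-1}|e_i| .
\end{equation}
By \eqref{eq_perp},
\begin{equation}\label{eq_ei}
|e_i|\le g_k(\sigma)^{-1}\,\E\Big[Z_i\,\big|\E[\|\bP_i\ba_{i+1}\|^s\mid\cF_i]-g_k(s)w_n(s)\big|\Big].
\end{equation}

\textit{A bound for all $k$.} Outside $\cA_i$ we have
\[
\frac1{n+1}\le S(\bP_i)\le\frac1n+\frac{8\theta}k+\frac1{k^2},
\]
where the last term covers $j=0$ in Case D. So \eqref{eq_expand}, \eqref{eq_ei} and Lemma \ref{lem_weighted} give
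\begin{equation}\label{eq_large}
|e_i|\le C\js^5\big(\alpha_k\E Z_i+n^{-2}\big),\qquad \alpha_k:=k^{-3/2}+\frac{\omega_k}n+\frac\theta k .
\end{equation}
When $s=\sigma$ we have $z_i=\E Z_i$, and hence $\E Z_{i+1}\le(1+C/n+C\alpha_k)\E Z_i+Cn^{-2}$. Since $\sum_{k\le n}\alpha_k\le C$, we conclude that in both cases
\begin{equation}\label{eq_bounded}
\max_{0\le i\le n}\E Z_i\le C .
\end{equation}

\textit{A bound for small $k$.} Let $1\le k\le\sqrt n$ and $\delta_i=\max_{0\le j\le n}p_{i,jj}$. We claim that
\begin{equation}\label{eq_delta}
\E[Z_i\delta_i^{1/8}]\le Cn^{-c_1},
\end{equation}
with $c_1=1/80$ in Case R and $c_1=\min(1/80,\sigma/5)$ in Case D. Outside $\cA_i$ we have $p_{i,jj}\le9\theta$ for $j\in J$. In Case R the claim therefore follows from Lemma \ref{lem_weighted} and \eqref{eq_bounded}.

In Case D we must also control $p_{i,00}$. The identity \eqref{eq_ratio} remains valid for $j=0$. Here $G_0^{1/2}$ is the volume in $\R^n$ spanned by a deterministic vector of norm at most one and the first $i$ rows of $\bX$. Apply \eqref{eq_bounded} in Case R, with $n-1$ in place of $n$. It gives $\E G_0^{\sigma/2}\le C\prod_{j=k}^{n-1}g_j(\sigma)$, and so
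\[
\E[Z_ip_{i,00}^{\sigma/2}]\le Cg_k(\sigma)/g_n(\sigma)\le C(k/n)^{\sigma/2}.
\]
Markov's inequality yields $\E[Z_i;p_{i,00}>\theta]\le Cn^{-\sigma/5}$, which proves \eqref{eq_delta}.

From \eqref{eq_ei}, Lemma \ref{lem_replace}, \eqref{eq_w} and \eqref{eq_delta} we now get
\begin{equation}\label{eq_small}
|e_i|\le C\js^4k^{q/2}n^{-c_1},\qquad k\le\sqrt n .
\end{equation}

\textit{Summation.} Put $K=\lfloor n^{c_1/(q+2)}\rfloor$. Use \eqref{eq_small} for $k\le K$, and \eqref{eq_large} with \eqref{eq_bounded} for $k>K$. Then
\[
\sum_{i=0}^{n-1}|e_i|\le C\js^5\big(n^{-c_1/2}+K^{-1/2}+\omega_K+\theta\log n\big).
\]
The bracket tends to zero, and it is $\OO(n^{-c})$ if $q>4$. In view of \eqref{eq_telescope}, this proves the proposition.\qed

\subsubsection{Proof of Theorem \ref{thm_moment}}
Apply Proposition \ref{prop_main} in Case D with $s$ real and $\bu$ as in \eqref{eq_border}. By \eqref{eq_w}, $w_n(s)^n=e^{b(s)}(1+\OO(1/n))$. This gives \eqref{eq_main}. The error does not depend on $\bu$, so it is uniform in $m$.\qed

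\subsection{End game: From the moments to the distribution}
\subsubsection{Proof of Theorem \ref{thm_law}}
Let $0\le\sigma\le q$ and $H=M_n(\sigma)e^{-\sigma\ell_n}$. By \eqref{eq_Msize}, $H\asymp n^{\sigma^2/4}$. Define measures on $\R$ by
\[
\nu(\mathrm dx)=H^{-1}e^{\sigma x}\,\Pp(Y_n\in\mathrm dx),\qquad \nu^*(\mathrm dx)=H^{-1}e^{\sigma x}\,\Pp(Y_n^*\in\mathrm dx).
\]
The event $\det\bX=0$ does not contribute to $\nu$, in agreement with the convention $0^s=0$. Apply Proposition \ref{prop_main} in Case R with $\bu=(1,0,\ldots,0)^\top$, together with \eqref{eq_Xi}. Both measures have mass at most $C$, and for some $c_0>0$ their Fourier transforms satisfy
\begin{equation}\label{eq_fourier}
|\widehat\nu(t)-\widehat{\nu^*}(t)|\le C(1+|t|)^5n^{-c_0},\qquad |t|\le n^{1/11}.
\end{equation}
Put $R=n^{\min(c_0/8,1/11)}$.

We need two properties of $\nu^*$. First, Markov's inequality with the exponents $\sigma\pm\frac12$ and \eqref{eq_Msize} give $\nu^*([-R,R]^c)\le n^Ce^{-R/2}$. Second, $\nu^*$ has a density bounded by $C$. Indeed, $\sqrt{n\beta_1}$ has a density at most $C(1-r^2/n)_+^{(n-3)/2}\le Ce^{-r^2/4}$ at $r>0$. So the law of its logarithm, weighted by $e^{\sigma x}$ and normalized, has a bounded density. This law is a convolution factor of $\nu^*$.

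Let $h$ be a trapezoidal function with values in $[0,1]$, support in $[-2R,2R]$, and slopes $\pm R^{1/2}$. Then $|\widehat h(t)|\le C\min(R,R^{1/2}t^{-2})$. Fourier inversion, with \eqref{eq_fourier} on $|t|\le R$, gives
\[
\Big|\int h\,\mathrm d\nu-\int h\,\mathrm d\nu^*\Big|\le CR^7n^{-c_0}+CR^{-1/2}\le CR^{-1/2}.
\]
Approximate the indicator of an interval $I\subset[-R,R]$ from above and below by such functions. Since $\nu^*$ has a bounded density, we get $|\nu(I)-\nu^*(I)|\le CR^{-1/2}$. Taking $I=[-R,R]$ and using \eqref{eq_fourier} at $t=0$, we see that $\nu([-R,R]^c)\le CR^{-1/2}$. So the bound extends to all intervals.

The function equal to $e^{-\sigma(x-y)}$ for $x\ge y$ and to zero for $x<y$ is an average of indicators of intervals. Therefore
\[
|\Pp(Y_n\ge y)-\Pp(Y_n^*\ge y)|\le CR^{-1/2}n^{\sigma^2/4}e^{-\sigma y}.
\]
The choices $\sigma=0$ and $\sigma=2y/\log n$ give the two statements.\qed

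\subsubsection{Proof of Corollary \ref{cor_rate}}
By Theorem \ref{thm_law}, it suffices to prove \eqref{eq_edgeworth} for $Y_n^*$. The first three cumulants of $\sum_{k\le n}\log\chi_k$ are
\begin{align*}
\frac12\sum_{k=1}^n\big(\psi(k/2)+\log2\big)&=\ell_n+\frac{1-\gamma-\log(4\pi)}4+\OO(n^{-1}),\\
\frac14\sum_{k=1}^n\psi'(k/2)=\sum_{l\ge1}\frac{N_l}{l^2}&=\frac{\log n+1+\gamma}2+\frac{\pi^2}{16}+\OO(n^{-1}),\\
\frac18\sum_{k=1}^n\psi''(k/2)=-2\sum_{l\ge1}\frac{N_l}{l^3}&=-\tau+\OO(n^{-1}).
\end{align*}
The first line follows from $\sum_{j=0}^{r-1}\psi(x+j)=(x+r-1)\psi(x+r)-(x-1)\psi(x)-r$ with $x=\frac12$ and $x=1$. In the other two, $N_l$ counts the integers $1\le k\le\min(l,n)$ with $k\equiv l\pmod 2$. It equals $\lceil l/2\rceil$ for $l\le n$ and $n/2+\OO(1)$ for $l>n$.

We also have $|\psi'''(k/2+\ii t)|\le\psi'''(k/2)$, which is summable in $k$. By \eqref{eq_Xi} and \eqref{eq_w},
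\[
\log\E e^{\ii t(Y_n^*-\mu)}=-\frac{d_n^2t^2}2+\frac{\ii\tau t^3}6+\OO\Big(t^4+\frac{|t|}n\Big),\qquad |t|\le1 .
\]
On this range, the characteristic function thus differs from $e^{-d_n^2t^2/2}(1+\ii\tau t^3/6)$ by at most $C(t^4+|t|/n)e^{-d_n^2t^2/2}$. For $1\le|t|\le n^{1/10}$, use $|g_k(\ii t)|\le1$ when $k<\sqrt n$, and \eqref{eq_stirling} when $k\ge\sqrt n$. With \eqref{eq_w}, this gives $|\E e^{\ii tY_n^*}|\le Cn^{-ct^2}$. Esseen's inequality \eqref{eq_esseen} with $R=n^{1/10}$ now yields \eqref{eq_edgeworth}, with error $\OO(d_n^{-4})$.

This proves the upper bound on the distance to the normal laws. For the lower bound, let $F(x)$ be the left side of \eqref{eq_edgeworth}. Then
\[
\Phi^{-1}(F(1))-2\Phi^{-1}(F(0))+\Phi^{-1}(F(-1))=\frac{\tau}{3d_n^3}+\OO(d_n^{-4}).
\]
For any normal distribution function in place of $F$, this expression is zero. Since $\Phi^{-1}$ is Lipschitz on $[0.1,0.9]$, every normal distribution function differs from $F$ by at least $cd_n^{-3}$ at one of the points $-1,0,1$.\qed

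\subsection{Moments of growing order}\label{sec_growing}
We now prove Theorem \ref{thm_tail}. Let $\xi$ be sub-Gaussian, and work in Case R with $\bu=(1,0,\ldots,0)^\top$. Constants no longer depend on the order of the moment. The next two lemmas are proved in Appendix \ref{app_sub}.
\begin{lemma}\label{lem_subrow}
There are constants $L\ge1$ and $C$ with the following property. For each $s\ge2$ there are numbers $\varrho_k\ge0$ with $\sum_{k\ge1}\varrho_k\le Cs^2$ such that, for every orthogonal projection $\bP$ of rank $k\ge1$,
\[
\Big|\log\frac{\E\|\bP\ba\|^s}{g_k(s)}\Big|\le\begin{cases}\varrho_k,&k<Ls,\\ \varrho_k+Cs^2S(\bP),&k\ge Ls.\end{cases}
\]
\end{lemma}
\begin{lemma}\label{lem_subtrace}
There is $\theta_0>0$ such that $\Pp(\cD_i)\le C\exp(-cn^2\theta^{12})$ whenever $1/n\le\theta\le\theta_0$.
\end{lemma}

\subsubsection{Proof of \eqref{eq_uniform}}
Write $Z_i=Z_i(s)$ and $r_i=\E[\|\bP_i\ba_{i+1}\|^s\mid\cF_i]/g_k(s)$. Then $\E Z_{i+1}=\E[Z_ir_i]$ and $\E Z_n=\E|\det\bX|^s/M_n(s)$. Lemma \ref{lem_subrow} and the bound $S\le1/k$ give, for all $n$ and $i$,
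\begin{equation}\label{eq_crude}
|\log\E Z_i|\le Cs^2\log(2+n/s).
\end{equation}
This proves \eqref{eq_uniform} when $n\le L_1s$, for any fixed constant $L_1$. So assume $n>L_1s$ with $L_1$ large, and take $\theta=(s/n)^{1/12}$.

By \eqref{eq_gcrude} and \eqref{eq_crude} with $2s$ in place of $s$,
\[
\E Z_i^2\le\E Z_i(2s)\prod_{j=1}^n(1+2s/j)^s\le\exp\big(Cs^2\log(n/s)\big).
\]
The Cauchy--Schwarz inequality, Lemma \ref{lem_subtrace} and \eqref{eq_crude} then give
\[
\frac{\E[Z_i;\cD_i]}{\E Z_i}\le C\exp\big(Cs^2\log(n/s)-cns\big)\le Ce^{-cns/2}.
\]
By Lemma \ref{lem_diag}, the weighted probability $\pi_i:=\E[Z_i;\cA_i]/\E Z_i$ is at most $Cne^{-c\sqrt{ns}}$.

Let $k\ge Ls$. Lemma \ref{lem_subrow} and \eqref{eq_S} show that $|\log r_i|\le\varrho_k+Cs$ always, and that $|\log r_i|\le\varrho_k+Cs^2(1/n+8\theta/k)$ outside $\cA_i$. If $L_1$ is large enough, then $\pi_ie^{Cs}\le1/n$. Hence
\[
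\Big|\log\frac{\E Z_{i+1}}{\E Z_i}\Big|\le\varrho_k+Cs^2\Big(\frac1n+\frac{8\theta}k\Big)+\frac2n .
\]
For $k<Ls$ the left side is at most $\varrho_k$. Summing over $k$, we obtain
\[
|\log\E Z_n|\le Cs^2\big(1+\theta\log(n/s)\big)\le Cs^2,
\]
which is \eqref{eq_uniform}.\qed

\subsubsection{Proof of \eqref{eq_tail}}
Combine \eqref{eq_Msize} with \eqref{eq_uniform} for $s\ge2$, and with Proposition \ref{prop_main} for $0<s\le2$. This gives
\[
\log\E e^{sY_n}=\frac{s^2}4\log\frac n{1+s}+\OO(1+s^2),\qquad 0<s\le n .
\]
Put $\Lambda_n=y^2/\log(n/y)$, which tends to infinity. For fixed $\lambda>0$ let $s=\lambda y/\log(n/y)$. Then $s^2=\oo(\Lambda_n)$ and $\log(n/(1+s))\sim\log(n/y)$, so
\[
\Lambda_n^{-1}\log\E\exp(\lambda\Lambda_nY_n/y)\longrightarrow\lambda^2/4 .
\]
We finish with the usual G\"artner--Ellis argument. Markov's inequality with $\lambda=2$ gives the upper bound in \eqref{eq_tail}. For the lower bound, fix $\lambda>2$ and weight the measure by $\exp(\lambda\Lambda_nY_n/y)$. Under the weighted measure, $Y_n/y$ tends in probability to $\lambda/2>1$, by Markov's inequality at nearby values of $\lambda$. Undoing the weight gives $\Pp(Y_n\ge y)\ge\exp(-(\lambda^2/4+\oo(1))\Lambda_n)$. Now let $\lambda\downarrow2$.\qed

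\appendix
\section{Preliminary results}\label{app_pre}
We first record three classical inequalities. Let $F$ be a distribution function. Let $G$ be a function with limits $0$ and $1$ at $\mp\infty$ whose derivative is a Schwartz function. Denote the Fourier transforms of $\mathrm dF$ and $\mathrm dG$ by $\widehat F$ and $\widehat G$. Esseen's inequality \citep[Section XVI.3]{Feller} states that, for $R>0$,
\begin{equation}\label{eq_esseen}
\sup|F-G|\le\frac1\pi\int_{-R}^R\frac{|\widehat F(t)-\widehat G(t)|}{|t|}\,\mathrm dt+\frac{24\sup|G'|}{\pi R}.
\end{equation}
Next, let $H$ be a smooth integrable function of a standard Gaussian vector. The Maurey--Pisier inequality \citep{Pisier} gives
\begin{equation}\label{eq_pisier}
\E e^{H-\E H}\le\E\exp\big(\tfrac{\pi^2}8\|\nabla H\|^2\big).
\end{equation}
Finally, let $N$ be a $K$-Lipschitz function of a standard Gaussian vector. For every real $\alpha<1/(2K^2)$,
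\begin{equation}\label{eq_herbst}
\log\E e^{\alpha N^2}\le\frac{\alpha\,\E N^2}{1-2\alpha K^2}.
\end{equation}
This follows from Herbst's argument \citep{Ledoux}. If $u(\alpha)$ denotes the left side, the Gaussian logarithmic Sobolev inequality gives $\alpha u'-u\le2\alpha^2K^2u'$. So $(1-2\alpha K^2)u(\alpha)/\alpha$ is nonincreasing, and its value at zero is $\E N^2$. This proves \eqref{eq_herbst} for both signs of $\alpha$.

\begin{proof}[Proof of Lemma \ref{lem_lower}]
Let $m_3=\E|\xi|^3\ge1$ and $\vartheta(x)=(|x|-m_3x^2)_+$. This function is $1$-Lipschitz, and $\vartheta(x)^2\ge x^2-2m_3|x|^3$. Moreover,
\[
|\E e^{\ii x\xi}|\le e^{-\vartheta(x)^2/2},\qquad x\in\R .
\]
For $|x|\le1/m_3$ this follows from $|\E e^{\ii x\xi}|\le1-x^2/2+m_3|x|^3/6$. For larger $|x|$ we have $\vartheta(x)=0$.

Let $\mathbf h\sim N(0,\epsilon\bA)$ be independent of $\bv$, where $0<\epsilon<1$. Put $N=(\sum_l\vartheta(h_l)^2)^{1/2}$. This is a $\sqrt\epsilon$-Lipschitz function of a standard Gaussian vector. Since $A_{ll}\le1$, we have $\E N^2\ge\epsilon(1-C\sqrt\epsilon)\tr\bA$. By \eqref{eq_herbst} with $\alpha=-1/2$,
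\[
\E e^{-\epsilon\bv^\top\bA\bv/2}=\E e^{\ii\mathbf h^\top\bv}\le\E e^{-N^2/2}\le\exp\Big(-\frac\epsilon2(1-C\sqrt\epsilon)\tr\bA\Big).
\]
Markov's inequality bounds the probability in the lemma by $\exp(-\frac\epsilon2(\theta-C\sqrt\epsilon)\tr\bA)$. Take $\epsilon=c\theta^2$ with $c$ small.
\end{proof}

\section{Estimates for sub-Gaussian entries}\label{app_sub}
\subsection{Proof of Lemma \ref{lem_subrow}}
We use the notation of Section \ref{sec_warm}. The Hanson--Wright inequality \citep{RV}, applied to $\bP$, states that $\Pp(|Q-1|>x)\le2\exp(-ck\min(x,x^2))$ for $x>0$. Since $\E Q=1$, it implies
\begin{equation}\label{eq_HW}
\|Q\|_{s/2}\le C(1+s/k),\qquad \E|Q-1|^6\le Ck^{-3},\qquad \E e^{t(Q-1)}\le e^{Ct^2/k}\quad(|t|\le ck).
\end{equation}
We estimate $\log\E Q^{s/2}$ in three ranges. The main terms do not depend on the law of $\xi$, so subtracting the same estimates for a Gaussian vector proves the lemma.

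\noindent\textbf{Range I. $k<Ls$.} By Jensen's inequality and \eqref{eq_HW},
\[
0\le\log\E Q^{s/2}\le\frac s2\log\big(C(1+s/k)\big).
\]
For fixed $L$, the sum of the right side over $k<Ls$ is $\OO(s^2)$.

\noindent\textbf{Range II. $k\ge\max(Ls,s^2)$.} For real $s\ge2$ and $x\ge-1$, the left side of \eqref{eq_taylor} is at most $Cs^3|x|^3e^{s|x|/2}$, with an absolute constant $C$. If $L$ is large, \eqref{eq_HW} and the Cauchy--Schwarz inequality bound its mean at $x=Q-1$ by $Cs^3k^{-3/2}$. Using \eqref{eq_var} and $\E Q^{s/2}\ge1$, we obtain
\[
\log\E Q^{s/2}=\frac{s(s-2)}{4k}+\OO\big(s^2S+s^3k^{-3/2}\big).
\]
The sum of $s^3k^{-3/2}$ over $k\ge s^2$ is $\OO(s^2)$.

\noindent\textbf{Range III. $Ls\le k<s^2$.} Put $\lambda=s/k\le1/L$ and $\Theta(x)=\log\E e^{x\xi}-x^2/2$. We have
\[
|\Theta(x)+\Theta(-x)|\le Cx^4,\qquad |\Theta'(x)|\le C\min(x^2,|x|).
\]
For $|x|\le1$ these follow from Taylor's formula. For $|x|>1$ they hold because $\log\E e^{x\xi}$ is convex and lies between $0$ and $Cx^2$.

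Write $e^{\lambda\|\bP\ba\|^2/2}$ as the mean of $\exp(\sqrt\lambda\,\mathbf g^\top\bP\ba)$ over a standard Gaussian vector $\mathbf g$. Integrate over $\ba$, and absorb the quadratic part of the exponent into the Gaussian density. The result is
\[
\E e^{sQ/2}=(1-\lambda)^{-k/2}\,\E e^H,\qquad H=\sum_j\Theta(h_j),\qquad \mathbf h=\sqrt{\frac\lambda{1-\lambda}}\,\bP\mathbf g .
\]
By symmetry, $|\E H|\le C\lambda^2\sum_jp_{jj}^2=Cs^2S$. Let $N=(\sum_j\min(h_j^4,h_j^2))^{1/2}$. As functions of $\mathbf g$, $N$ is $C\sqrt\lambda$-Lipschitz and $\|\nabla H\|^2\le C\lambda N^2$. Also $\E N^2\le Cs^2S$. For large $L$, Jensen's inequality, \eqref{eq_pisier} and \eqref{eq_herbst} give $0\le\log\E e^H-\E H\le Cs^2S$. Hence
\begin{equation}\label{eq_mgf}
\log\E e^{s(Q-1)/2}=\frac{s^2}{4k}+\OO\big(s^2S+s^3k^{-2}\big).
\end{equation}

We now pass from the exponential to the power. Always $Q^{s/2}\le e^{s(Q-1)/2}$. Since $s^2/k>1$, \eqref{eq_HW} shows that for a large constant $C_1$,
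\[
\E\big[e^{s(Q-1)/2};|Q-1|>C_1\lambda\big]\le e^{-C_1s^2/(2k)}\big(\E e^{s(Q-1)}+1\big)\le\frac12\le\frac12\E e^{s(Q-1)/2}.
\]
Take $L\ge2C_1$. On $\{|Q-1|\le C_1\lambda\}$ we then have $Q^{s/2}\ge\exp(s(Q-1)/2-C_1^2s^3k^{-2})$. Together with \eqref{eq_mgf}, this gives
\[
\log\E Q^{s/2}=\frac{s^2}{4k}+\OO\big(s^2S+1+s^3k^{-2}\big).
\]
The sum of $1+s^3k^{-2}$ over $Ls\le k<s^2$ is $\OO(s^2)$.\qed

\subsection{Proof of Lemma \ref{lem_subtrace}}
We follow \citet{GZ}, with a truncation. Let $\phi(x)=1/(1+x^2)$. Then $T_i=\sum_l\phi(s_l/\sqrt\eta)$, where $s_1,\ldots,s_i$ are the singular values of $\bB_i$. Since $\phi''$ is even and integrable, $\phi$ is a difference of two even convex Lipschitz functions. For each of them, the corresponding sum over singular values is a convex function of $\bB_i$. Its Lipschitz constant in the Frobenius norm is at most $C\sqrt{n/\eta}=C/\theta$.

Obtain $\bB_i'$ by clipping the entries of $\bB_i$ to $[-1/\theta,1/\theta]$, and define $\xi'$ and $T_i'$ accordingly. Talagrand's inequality \citep{Ledoux} states that a convex $K$-Lipschitz function of independent variables in $[-R,R]$ deviates from its mean by more than $x$ with probability at most $C\exp(-cx^2/(KR)^2)$. Therefore
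\[
\Pp\big(|T_i'-\E T_i'|>n\theta^4/6\big)\le C\exp(-cn^2\theta^{12}).
\]
Moreover, $|T_i-T_i'|\le C\theta^{-1}\|\bB_i-\bB_i'\|_F$. Since $\xi$ is sub-Gaussian, $\E\exp(c(\xi-\xi')^2)\le1+Ce^{-c/\theta^2}$. For small $\theta$, this gives $\E|T_i-T_i'|\le n\theta^4/6$, and Markov's inequality gives
\[
\Pp\big(|T_i-T_i'|>n\theta^4/6\big)\le\exp\big(-cn^2\theta^{10}+Cn^2e^{-c/\theta^2}\big)\le\exp(-cn^2\theta^{10}/2).
\]
The three estimates together prove the lemma.\qed

\end{document}
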